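\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{Breakdown of the Knudsen Regime in a Trapped Bose Gas
without Ergodicity or Self-Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, within the quantum Boltzmann equation, a Bose gas in a
parabolic trap cannot stay in the Knudsen regime if its particle number
exceeds the critical number for its energy. The threshold is sharp, and
neither the ergodic approximation nor a self-similar ansatz is used. For
any trap frequencies, the orbit-averaged equation for a gas without
currents blows up within a bounded number of collision times. The same
bound, uniform in the Knudsen parameter, holds for the duration of the
Knudsen regime in the full equation with spherical symmetry. A weaker
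bound holds with no symmetry at all. The mechanism is a gap in the
entropy production.
\end{abstract}

\maketitle

A Bose gas quenched below its transition point can order in more than
one way. In a large uniform system, an explosive flow of particles to low
energies produces a quasicondensate threaded by vortex lines
\cite{Sv91,KSS}, and such a tangle has recently been imaged in a box trap
\cite{Morris}. In a parabolic trap the gas normally starts in the Knudsen
regime, where a particle makes many oscillations between collisions.
Whether the uniform scenario is reached then depends on the fate of this
regime.

Svistunov \cite{Sv} argued that superfluid turbulence arises in a trap
precisely when the Knudsen regime breaks down before the discreteness of
the levels matters. His derivation of the breakdown, made at the level of
estimates, has three premises. The initial state is strongly out of
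equilibrium. The distribution depends on energy alone (the ergodic
approximation \cite{Luiten,Davis,Bijlsma}). The evolution is self-similar,
with an exponent $\alpha$ taken from simulations. The second premise is
uncontrolled, since motion in a parabolic trap is integrable, and the
third has not been proved.

Rigorous results are available for the uniform gas with an isotropic
velocity distribution. Escobedo and Vel\'azquez \cite{EV} proved that all
its supercritical states blow up and condense in finite time; see also
Refs.~\cite{Lu,recent}. Their proof uses a monotonicity property of the
isotropic collision integral, which is not available in a trap once
ergodicity is dropped. Entropy arguments also yield supercritical blow-up
in bosonic Fokker--Planck models \cite{CHR}. We know of no corresponding
published result for the Boltzmann equation of a trapped gas.

In this letter we prove the breakdown of the Knudsen regime with all
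three premises removed. The condition that replaces them is $N>N_c$, where
$N_c$ is the ideal-gas critical number at the given energy. We show that
a supercritical gas in the Knudsen regime produces entropy at a rate
bounded away from zero. Since its entropy is bounded above, the regime
must end.

Consider $N$ particles of mass $m$, scattering length $a$, and total
energy $E$ in a trap with frequencies $\omega_i$, whose geometric mean is
$\omega_0$. With $\hbar=1$, define $T$ and $N_c$ by
$E=3\zeta(4)T^4/\omega_0^3$ and $N_c=\zeta(3)T^3/\omega_0^3$, and put
\begin{equation}
\lambda=\frac{N}{N_c},\qquad \tau=\frac{\pi^3}{ma^2T^2},\qquad
\xi=\omega_0\tau .
\end{equation}
Here $\tau$ is the collision time scale at temperature $T$, and $\xi$ is
the corresponding Knudsen parameter. We measure time in units of
$1/\omega_0$ and velocity $v$ in units of $\sqrt{T/m}$, and use the
coordinates $x_i=\omega_ir_i\sqrt{m/T}$. A particle at $z=(x,v)$ has
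energy $H=|z|^2/2$. Free motion rotates each plane $(x_i,v_i)$ with
frequency $\omega_i/\omega_0$. The occupation number $f(t,z)$ satisfies
\begin{equation}
\begin{split}
\cN&\equiv\int f\,dz=(2\pi)^3\zeta(3)\lambda,\\
\cE&\equiv\int Hf\,dz=3(2\pi)^3\zeta(4).
\end{split}
\label{NE}
\end{equation}

We neglect the mean field. The velocities in a collision form a
rectangle, $v_1=v$, $v_2=v+k+q$, $v_3=v+k$, $v_4=v+q$, with $k\perp q$.
Let $f_j=f(t,x,v_j)$, $dW=\delta(k\cdot q)\,dk\,dq$, and
\[
A=f_1f_2(1+f_3)(1+f_4),\quad B=f_3f_4(1+f_1)(1+f_2).
\]
Along a free trajectory the kinetic equation reads
\begin{equation}
\frac{df}{dt}=\frac{Q}{\xi},\qquad Q=\int(B-A)\,dW .
\label{full}
\end{equation}
The quartic terms cancel. What remains of $Q/\xi$ is a non-negative gain
term minus $\nu f$, where
\begin{equation}
\nu=\xi^{-1}\int f_2(1+f_3+f_4)\,dW
\label{nu}
\end{equation}
is the collision rate, stimulated scattering included. We express the
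Knudsen condition as
\begin{equation}
\int_t^{t+2\pi}\nu\bigl(s,z(s)\bigr)\,ds\le K
\label{Kn}
\end{equation}
for all free trajectories $z(s)$ and all time windows of length $2\pi$.
The constant $K$ is arbitrary. Violation of (\ref{Kn}) with $K\gg1$ means
that an anti-Knudsen region has formed.

In the Knudsen limit $\xi\to\infty$ one replaces (\ref{full}) with
\begin{equation}
\partial_tf=\overline Q/\xi,\qquad f=\overline f,\qquad
f(x,-v)=f(x,v),
\label{avg}
\end{equation}
where the bar is the long-time average along free trajectories. The last
condition excludes currents. It is preserved in time, and is automatic if
the frequencies are rationally independent or the initial state depends
only on $H$. Everything below remains true if the bar is the average over
the energy surface, which gives the ergodic approximation.

The entropy is $S=\int[(1+f)\ln(1+f)-f\ln f]\,dz$. Its production is
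governed by
\begin{equation}
\cD=\int D\,dx,\qquad D=\frac14\int dv\int\Gamma\,dW,
\end{equation}
where $\Gamma=(A-B)\ln(A/B)\in[0,\infty]$, with $\Gamma=0$ if $A=B=0$. We
call a solution {\it regular} if it is a non-negative function (with no
$\delta$-function part), conserves $\cN$ and $\cE$, and obeys the
$H$-theorem $S(t)-S(0)\ge\xi^{-1}\int_0^t\cD\,ds$. Classical solutions
lying between two Maxwellians are regular. The entropy density is between
$0$ and $Hf-\ln(1-e^{-H})$, so every regular solution has
\begin{equation}
\int_0^t\cD\,ds\le4(2\pi)^3\zeta(4)\,\xi .
\label{budget}
\end{equation}

We treat three cases:

(a) Eq.~(\ref{avg}), with arbitrary frequencies;

(b) Eq.~(\ref{full}) under condition (\ref{Kn}), for an isotropic trap
and a spherically symmetric gas, so that $f$ depends on $t$, $|x|$, $|v|$,
and $x\cdot v$;

(c) Eq.~(\ref{full}) under condition (\ref{Kn}), with arbitrary
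frequencies and no symmetry.

Our result is the following. {\it Let $\lambda>1$ and $\xi\ge1$. The
duration $t_1$ of any regular solution, in physical units, satisfies
\begin{equation}
t_1\le C_*\tau\ \ \text{in (a) and (b)},\qquad
t_1\le C_*\xi\tau\ \ \text{in (c)}.
\label{main}
\end{equation}
The constant $C_*$ depends only on $\lambda$, $K$, and the ratios of the
frequencies. If $\lambda$ exceeds some $\lambda_0(K)$, then in (a) and (b)
\begin{equation}
t_1\le Ce^{2K}\lambda^{-3}\tau+2\pi/\omega_0 .
\label{large}
\end{equation}}
In case (a) one sets $K=0$. The letters $C$ and $c$ denote positive
absolute constants, which may change from line to line.

Let $\langle\cdots\rangle$ be the average over a time window of length
$2\pi$. In case (a) we freeze $f$ at an arbitrary instant and regard it
as time-independent on the window. In view of (\ref{budget}),
Eq.~(\ref{main}) follows from the gap inequalities
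\begin{equation}
\langle\cD\rangle\ge c_*\ \ \text{in (a) and (b)},\qquad
\langle\cD\rangle\ge c_*/\xi\ \ \text{in (c)},
\label{gap}
\end{equation}
with $c_*>0$ depending on the same quantities as $C_*$.

The role of the trap is easy to see. If $\cN$ particles occupy a
phase-space ball of radius $\rho$, their number of pair encounters per
unit time scales as $\cN^2/\rho^2$ and grows as the ball shrinks. In a
box only the velocities contract, and this number vanishes with $\rho$.
We first prove that encounters of highly occupied modes cost entropy.
Then we show that motion in the trap forces such encounters. Finally, we
show that without highly occupied modes a small $\cD$ requires
$\lambda\le1$.

We start at a fixed point $(t,x)$. Let $|k|_\sigma=\min(|k|,\sigma)$ and
$V=\int\min(f,1)\,dv$. {\it There is an absolute constant $\eta>0$ with
the following property. Let $f(v)\ge0$ be integrable, $\sigma>0$, and
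$\Lambda\ge1$. If $0\le h\le f$, and $h=0$ wherever $f\le2\Lambda$, then
\begin{equation}
\iint|v-v'|_\sigma\,h(v)h(v')\,dv\,dv'\le CD+C\Lambda^{-\eta}\sigma Vn,
\label{local}
\end{equation}
where $n=\int h\,dv$.} No isotropy is assumed.

To prove (\ref{local}), fix $v$ with $f_1=f(v)>0$ and define
\[
G(k)=1+\min\{f(v+k),f_1\},\qquad \Phi(k,q)=\Gamma/f_1 .
\]
Every collision rectangle satisfies
\begin{align}
G(k+q)&\le4G(k)+4\Phi, \label{down}\\
\min\{G(k),G(q)\}&\le\tfrac52G(k+q)+28\Phi . \label{up}
\end{align}
To check these, put $\psi=\ln(1+1/f)$. Then
$1/(f+\frac12)\le\psi\le1/f$, $\;1-e^{-\psi}=1/(1+f)$, and
\[
X\equiv\ln(A/B)=\psi_3+\psi_4-\psi_1-\psi_2 .
\]

If $G(k+q)>4G(k)$, then $G(k)=1+f_3$ and $f_1,f_2>3(1+f_3)$. Hence
$X\ge\psi_3/3+\psi_4$, and
\[
\Gamma=AX(1-e^{-X})\ge\frac{A}{3(1+f_3)(1+f_4)}=\frac{f_1f_2}{3}.
\]
Thus $4\Phi\ge4f_2/3\ge1+f_2$, which gives (\ref{down}).

If the left side of (\ref{up}) exceeds $\frac52G(k+q)$, then
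$G(k+q)=1+f_2$ and $f_3,f_4>(5f_2+3)/2$. Hence $-X\ge\psi_2/5$, and both
$-X$ and $1-e^X$ are at least $1/[5(1+f_2)]$. From $\Gamma=-BX(1-e^X)$ we
get
\[
\Phi\ge\frac{f_3f_4}{25(1+f_2)}\ge\frac{3f_4}{50}\ge\frac{9(1+f_4)}{250},
\]
which gives (\ref{up}).

We now chain these inequalities, in the spirit of the spreading arguments
used for lower bounds on classical solutions \cite{PW}. Repeated use of
(\ref{down}) carries a large value of $G$ to all directions. Each use of
(\ref{up}) then increases $|k|$ by a factor close to $\sqrt2$ and loses a
factor $5/2$ in $G$. The proof rests on the fact that the gain in volume,
$2^{3/2}$, exceeds this loss.

Let $y$ denote a vector $k$ together with a unit vector orthogonal to it.
Let $d\mu=dk\,d\varphi/2\pi$, where $\varphi$ is the azimuth of the unit
vector, and write $G(y)=G(k)$. For complex $w\ne0$, define $yw$ by rotating
both vectors in their plane through $\arg w$ and stretching $k$ by $|w|$.
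Invariance of the Haar measure on rotations gives
$\int F(yw)\,d\mu=|w|^{-3}\int F\,d\mu$ for any $F\ge0$.

Put $c_\theta=e^{i\theta}\cos\theta$. The vectors $yc_\theta$ and
$y(1-c_\theta)$ are the sides of a rectangle with diagonal $k$.
Integrating the $\delta$-function over the sphere with diameter $k$, we
find
\begin{equation}
D_v\equiv\int\Phi\,dW=\pi\int_0^{\pi/2}\Delta(\theta)\sin2\theta\,d\theta,
\label{Dv}
\end{equation}
where $\Delta(\theta)=\int|k|\,\Phi\bigl(yc_\theta,y(1-c_\theta)\bigr)d\mu$.
Note that $\int f(v)D_v\,dv\le4D$. With $[\,\cdot\,]_+$ the positive part,
define
\[
J(w,L)=\int|k|_\sigma\,[G(y)-LG(yw)]_+\,d\mu .
\]
Clearly $J(1,1)=0$. Applying (\ref{down}) and (\ref{up}) to the rectangles
with diagonal $yw$, we obtain
\begin{align}
J(wc_\theta,4L)&\le J(w,L)+4L|w|^{-4}\Delta(\theta), \label{Jd}\\
J(w,\tfrac52L)&\le J(wc_\theta,L)+J\bigl(w(1-c_\theta),L\bigr)\nonumber\\
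&\quad+28L|w|^{-4}\Delta(\theta). \label{Ju}
\end{align}

Take independent angles $\theta_1,\dots,\theta_l$, uniform on
$[\pi/6,\pi/3]$. The map
$(\theta_1,\theta_2)\mapsto\ln c_{\theta_1}+\ln c_{\theta_2}$ has Jacobian
$|\tan\theta_1-\tan\theta_2|$. This sum therefore has a probability
density bounded below on some disc in the complex plane. By repeated
convolution, $\sum_{i\le l}\ln c_{\theta_i}$ has a density bounded below on
a disc of radius $4$, for some even $l$. So $\prod_ic_{\theta_i}$ has a
density bounded below on a complete ring $\cA_0$, where
\[
\cA_j=\bigl\{w:\ \bigl|\ln(|w|/w_0)-\tfrac j2\ln2\bigr|\le2^{-j}\bigr\}.
\]
Both $l$ and $w_0>0$ are absolute constants.

Iterate (\ref{Jd}) $l$ times from $w=L=1$ and average over the angles
using (\ref{Dv}). This gives the case $j=0$ of
\begin{equation}
\int_{\cA_j}J(w,L_j)\,\frac{d^2w}{|w|^2}\le C_jD_v,\qquad
L_j=4^l(5/2)^j ,
\label{rings}
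\end{equation}
where $C_j$ depends only on $j$. For $\theta$ in a small interval around
$\pi/4$, multiplication by $c_\theta$ or by $1-c_\theta$ maps $\cA_{j+1}$
into $\cA_j$. Integrating (\ref{Ju}) over this interval and over
$\cA_{j+1}$ proves (\ref{rings}) for all $j$ by induction.

Since $5/2<2^{3/2}$, we can fix an absolute $j$ such that $L=L_j$ obeys
$L|w|^{-3}\le1/2$ on $\cA_j$. By (\ref{rings}), some $w\in\cA_j$ has
$J(w,L)\le CD_v$. Now use
\[
[G(y)-L\Lambda]_+\le[G(y)-LG(yw)]_++L[G(yw)-\Lambda]_+
\]
and $|w|>1$. For $M(\Lambda)=\int|k|_\sigma[G(k)-\Lambda]_+\,dk$ this yields
\begin{equation}
M(L\Lambda)\le\tfrac12M(\Lambda)+CD_v .
\label{M}
\end{equation}
Moreover, $M(1)$ is finite and $M(1)\le M(L)+L\sigma V$. Hence
$M(1)\le CD_v+C\sigma V$, and iteration of (\ref{M}) gives
\[
M(\Lambda)\le CD_v+C\Lambda^{-\eta}\sigma V,\qquad \eta=\ln2/\ln L .
\]
The left side of (\ref{local}) is at most twice its part with
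$f(v')\le f(v)$, and there $h(v')\le2[G(v'-v)-\Lambda]_+$. It is thus
bounded by $4\int h(v)M(\Lambda)\,dv$, and (\ref{local}) follows.

We next bring in the motion in the trap. Shift the window to $[0,2\pi]$.
Choose $\rho>0$ and let $h=f$ where $|z|\le\rho$ and $f>2\Lambda$, with
$h=0$ elsewhere. Put $\cN_\Lambda(t)=\int h\,dz$. Condition (\ref{Kn})
implies
\begin{equation}
f\bigl(t,z(t)\bigr)\ge e^{-K}f\bigl(s,z(s)\bigr),\qquad
0\le s\le t\le2\pi,
\label{survive}
\end{equation}
along free trajectories. In case (a) this holds with $K=0$. Also,
splitting the integral for $V$ at an optimal speed gives
$V\le C(\int|v|^2f\,dv)^{3/5}$, so that
\begin{equation}
\int V^{5/3}dx\le C .
\label{V}
\end{equation}

In cases (a) and (b), $h$ is invariant at each $x$ under an orthogonal
involution $R$ of the velocity. In (a), $Rv=-v$. In (b), $R$ is the
rotation through $\pi$ about the vector $x$. Let $u=|v-Rv|/2$ and
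$I=\int uh\,dv$. Since $|v-v'|+|Rv-v'|\ge2u$, inequality (\ref{local}) with
$\sigma=2\rho$ gives
\[
nI\le CD+C\Lambda^{-\eta}\rho Vn .
\]
We also have $I\le\rho n$, and therefore
$I\le C(\rho D)^{1/2}+C\Lambda^{-\eta}\rho V$. Divide by $|x|$ and
integrate over $|x|\le\rho$. On this ball the $L^2$ and $L^{5/2}$ norms of
$1/|x|$ are $C\rho^{1/2}$ and $C\rho^{1/5}$. H\"older's inequality and
(\ref{V}) yield
\begin{equation}
\int\frac{u}{|x|}\,h\,dz\le C\rho\,\cD^{1/2}+C\Lambda^{-\eta}\rho^{6/5}.
\label{upper}
\end{equation}

The motion bounds the left side from below. In case (a),
$u/|x|\ge2|v|^2/|z|^2$, whose average along any trajectory is $1$. As $h$
is constant on trajectories, the integral is at least $\cN_\Lambda$. In
case (b), $u/|x|$ is the angular velocity of the particle about the
center of the trap. Almost every orbit is an ellipse around the center,
so $\langle u/|x|\rangle=1$, however elongated the ellipse is. By
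(\ref{survive}), a trajectory with $|z|\le\rho$ that starts with
$f>2e^K\Lambda$ keeps $h\ge e^{-K}f(0,z(0))$. In both cases we obtain
\begin{equation}
e^{-K}\cN_{e^K\Lambda}(0)\le
C\rho\,\langle\cD\rangle^{1/2}+C\Lambda^{-\eta}\rho^{6/5}.
\label{high}
\end{equation}

This already proves (\ref{large}). Take $\Lambda=1$ and
$\rho^2=8\cE/\cN\propto1/\lambda$. At most $\cN/4$ of the particles have
$|z|>\rho$, and at most $Ce^K\rho^6$ have $|z|\le\rho$ and $f\le2e^K$. For
large $\lambda$ the left side of (\ref{high}) exceeds $e^{-K}\cN/2$, while
the last term tends to zero. Hence $\langle\cD\rangle\ge ce^{-2K}\lambda^3$,
and (\ref{large}) follows from (\ref{budget}).

In case (c) we use the Knudsen condition itself to limit concentration in
velocity. Let
\[
P=\iint\frac{h(v)h(v')}{|v-v'|}\,dv\,dv' .
\]
Keeping in (\ref{nu}) only the term $f_2f_3$ with $|k|\le\rho$, we find
$\int_{|v|\le2\rho}\nu\,dv\ge\pi\rho^2P/\xi$. Integration of (\ref{Kn})
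over the invariant ball $|z|\le3\rho$ then gives
$\langle\int P\,dx\rangle\le CK\xi\rho^4$.

Apply (\ref{local}) with $\sigma=n^2/(2P)$. Pairs with $|v-v'|<\sigma$
have total weight at most $\sigma P=n^2/2$, so the left side of
(\ref{local}) is at least $\sigma n^2/2$. It follows that
$n\le C(DP)^{1/4}+C\Lambda^{-\eta}V$. Integrating over $|x|\le\rho$,
averaging in time, and using (\ref{survive}) and (\ref{V}), we get
\begin{equation}
e^{-K}\cN_{e^K\Lambda}(0)\le
C\rho^{5/2}\bigl(K\xi\langle\cD\rangle\bigr)^{1/4}
+C\Lambda^{-\eta}\rho^{6/5}.
\label{highc}
\end{equation}

It remains to prove (\ref{gap}) for every $\lambda>1$. We adapt the
compactness argument for relaxation to equilibrium \cite{Desv,Lions},
working with $g=f/(1+f)$ as in Refs.~\cite{Lu,EV}. Suppose (\ref{gap})
fails. Then there is a sequence of windows with the same $\lambda$, $K$,
and frequency ratios, and with possibly different $\xi\ge1$, along which
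$\langle\cD\rangle\to0$ [in case (c), $\xi\langle\cD\rangle\to0$]. We pass
to subsequences without further mention.

First, $g$ moves freely in the limit. In case (a) this is exact. Otherwise
let $Y=A+B-2f_1f_2f_3f_4$. We have
\[
(A-B)^2\le\Gamma\max(A,B)\le\Gamma(1+f_1)Y .
\]
By symmetry $\int dv\int Y\,dW=2\xi\int\nu f\,dv$, and by (\ref{Kn}) and
(\ref{survive}) $\iint\nu f\,dz\,dt\le Ke^K\cN$. The Cauchy--Schwarz
inequality now gives
\begin{equation}
\iint\Bigl|\frac{dg}{dt}\Bigr|\,dz\,dt\le
C\bigl(Ke^K\cN\langle\cD\rangle/\xi\bigr)^{1/2}\to0 .
\label{free}
\end{equation}

Let $g_*$ be the weak-$*$ limit of $g$ in $L^\infty$. To show that the
convergence is strong, and to identify $g_*$, we use three known facts.

(F1) Suppose $(\partial_t+v\cdot\nabla_r)g=F_0+\nabla_v\cdot F$, with $g$,
$F_0$, and $F$ bounded in $L^2$. Then $\int g\phi(v)\,dv$ is bounded in the
Sobolev space $H^{1/4}$ for each smooth compactly supported $\phi$
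\cite{DL}.

(F2) If $\chi(|k|,|q|)$ is smooth and compactly supported in
$(0,\infty)^2$, the $H^1$ norm of $\int g_3g_4\chi\,dW$ is at most
$C_\chi\|g\|_{L^1}\|g\|_{L^2}$ \cite{Lions}.

(F3) A non-negative $g(v)$ with finite mass and energy that satisfies
$g_1g_2=g_3g_4$ almost everywhere is a Maxwellian or zero \cite{Villani}.

Apply (F1) to the freely transported $g(0,z)$, multiplied by a smooth
cutoff. Together with (\ref{free}), it shows that velocity averages of $g$
converge almost everywhere. Thus $g(t,x,\cdot)\to g_*(t,x,\cdot)$ weakly for
almost every $(t,x)$. We may assume that $D\to0$ at these points as well.

Fix such a point. Since $\Gamma\ge(g_1g_2-g_3g_4)^2$, we have
\[
g_1\int g_2\chi\,dW-\int g_3g_4\chi\,dW\to0\quad\text{in }L^2(dv).
\]
The first integral converges locally uniformly. If $g_*(t,x,\cdot)\ne0$, a
suitable $\chi\ge0$ makes its limit positive on any given closed ball. The
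second integral is locally precompact in $L^2$ by (F2), applied to $g$
restricted to a larger ball. So $g(t,x,\cdot)$ converges locally in $L^1$.
The same is immediate if the limit is zero. By (F3), $g_*(t,x,\cdot)$ is a
Maxwellian or zero.

Dominated convergence and the energy bound give $g\to g_*$ in
$L^1(dt\,dz)$. By (\ref{free}), $g_*$ is constant along free trajectories,
and $g(0,\cdot)\to g_*(0,\cdot)$ in $L^1(dz)$. Hence
$f\to f_*=g_*/(1-g_*)$ almost everywhere at $t=0$. At this instant
\[
\cN\le\int_{|z|\le\rho}\min(f,2e^K\Lambda)\,dz
+\cN_{e^K\Lambda}(0)+\frac{2\cE}{\rho^2}.
\]
Pass to the limit along the sequence using (\ref{high}) or (\ref{highc}).
Then let $\Lambda\to\infty$, and finally $\rho\to\infty$. With Fatou's
lemma this gives
\begin{equation}
\int f_*\,dz=\cN,\qquad \int Hf_*\,dz\le\cE .
\label{noloss}
\end{equation}
No particles have escaped into a condensate.

We now identify $g_*$. The indicator of the set $g_*>0$ solves the free
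transport equation and does not depend on $v$, so it is constant. By
(\ref{noloss}), $g_*>0$ almost everywhere. For two generic instants $t$ and
$t'$, the positions $x(t)$ and $x(t')$ are linear coordinates on phase
space. The function $\ln g_*$ is quadratic in either one when the other is
fixed. Interpolation at generic nodes shows that it is a polynomial.

We may therefore repeat Boltzmann's classical calculation (see
Ref.~\cite{GO}). Insert $\ln g_*=b_0+b\cdot v+b_2|v|^2$ into the transport
equation with the trap potential $U(r)$, at unit mass. The terms of degree
three, two, and one in $v$ give
\begin{gather*}
\nabla b_2=0,\qquad
\partial_ib^{\,j}+\partial_jb^{\,i}=-2\delta_{ij}\partial_tb_2,\\
\nabla b_0=2b_2\nabla U-\partial_tb .
\end{gather*}
The first two relations make $b$ affine in $r$, and the third then makes
$b_0$ quadratic. Since $g_*$ is integrable and $g_*\le1$,
\[
g_*(0,z)=s\exp\bigl[-\tfrac12(z-z_0)\cdot\Sigma^{-1}(z-z_0)\bigr],
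\]
with $0<s\le1$ and a positive definite $6\times6$ matrix $\Sigma$.

Put $\Theta=(\det\Sigma)^{1/6}\le\frac16\mathrm{tr}\,\Sigma$. Summing the
series $f_*=g_*+g_*^2+\cdots$ in (\ref{noloss}), we obtain
\[
\Theta^3\,\mathrm{Li}_3(s)=\lambda\zeta(3),\qquad
\Theta^4\,\mathrm{Li}_4(s)\le\zeta(4).
\]
The ratio $\mathrm{Li}_3/\mathrm{Li}_4^{3/4}$ increases with $s$, because
$\mathrm{Li}_3^2\le\mathrm{Li}_2\,\mathrm{Li}_4$. Its value at $s=1$ is
$\zeta(3)/\zeta(4)^{3/4}$, so $\lambda\le1$. This contradiction proves
(\ref{gap}), and with it (\ref{main}).

In case (a) the result is a blow-up theorem in the usual sense. If
$f\le f_me^{-\beta H}$, the gain and loss terms of $Q$ are bounded by a
constant times
\[
(1+|v|)\,e^{-\beta|x|^2/2}\,e^{-\beta H}.
\]
The factor in front of $e^{-\beta H}$ has a bounded average on all
trajectories, since $|v_i|\,dt\propto|dx_i|$. So (\ref{avg}) is an ordinary
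differential equation in the Banach space with norm $\sup e^{\beta H}|f|$.
A solution that starts between two Maxwellians stays between two
Maxwellians as long as this norm is finite. For $\lambda>1$ the norm must
therefore diverge no later than $C_*\tau$.

The same estimate shows that the threshold $\lambda=1$ cannot be lowered.
For each $\lambda<1$ there is a Bose--Einstein distribution with negative
chemical potential satisfying (\ref{NE}). It is a stationary solution in
all three cases, and obeys (\ref{Kn}) forever with $K=O(1/\xi)$.

We can also limit the occupation numbers reached during the Knudsen stage.
Suppose that both $\nu$ and the in-scattering rate
$\nu_{\rm in}=\xi^{-1}\int f_3f_4\,dW$ obey (\ref{Kn}) with $K=1/4$. From
$df/dt\le\nu_{\rm in}\sup(1+2f)$ it follows that, for a bounded solution,
$\sup(1+2f)$ at most doubles in each window. In case (b) it thus grows by
at most a factor $e^{O(\xi)}$ before the Knudsen stage ends. For bounded
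initial data and $\ln N\gg\xi$, the stage ends while all occupation numbers
are still small compared with $N$. This condition involves no anomalous
exponent. It is much more restrictive than the estimate $p\gg1$ of
Ref.~\cite{Sv}, which for $\lambda\sim1$ reads
$N^{2(\alpha-1)/3}\gg\xi$.

To conclude, the breakdown of the Knudsen regime is a property of every
supercritical state in a parabolic trap, including the states produced by
a shallow quench. Our argument does not determine $\alpha$ or the location
of the crossover to the discrete-level regime. The vortex tangle itself
lies outside the kinetic equation. The constant $C_*$ is obtained by
compactness and is not explicit. For large initial occupation numbers
$\gamma\sim\lambda^4$, the bound (\ref{large}) exceeds the explosion time
$\tau/\lambda^6$ estimated in Ref.~\cite{Sv} by a factor $\gamma^{3/4}$.
Whether this factor, and the factor $\xi$ in case (c), can be removed
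remains open.

\end{document}
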